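\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ep}{\epsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\lra}{\longrightarrow}

\title{Monolithic modules and links between comparable prime ideals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct left and right noetherian rings in which a prime ideal is linked to a strictly larger prime ideal. This answers the incomparability problem for cliques in the negative. The examples come from a construction of finitely generated monolithic modules over noetherian domains, in which the quotient by the lith is, up to Morita equivalence, any prescribed noetherian algebra. The construction also answers a question of Musson about injective hulls of simple modules.
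\end{abstract}

\section{Introduction}

Throughout, rings are algebras over an arbitrary field $K$, and noetherian means left and right noetherian. A module with a least nonzero submodule is called {\it monolithic}, and that submodule is its {\it lith}. In \cite{Mu}, Musson reviews what is known about the condition
$$(\diamond)\quad \mbox{all finitely generated monolithic modules have finite length,}$$
and shows how to use a normal element to make it fail.

The main general tool for analysing essential extensions over a noetherian ring $T$ is Jategaonkar's Main Lemma, \cite{J}, \cite[Theorem 12.1]{GW}. Roughly speaking, it concerns an essential extension of a right module with prime annihilator $P'$ by one with prime annihilator $P$, and says that either $P\subsetneq P'$ or there is a {\it link} $P\link P'$. A link means that for some ideal $I$ with $PP'\subseteq I\subsetneq P\cap P'$, the bimodule $(P\cap P')/I$ is torsionfree as a left $T/P$-module and as a right $T/P'$-module. The connected components of the graph of links are called {\it cliques}.

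The {\it incomparability problem} asks whether distinct primes in a clique must be incomparable. In particular, do the two alternatives of the Main Lemma exclude each other for a given pair of primes? This is one of the standard test problems for noetherian rings, see the appendix to \cite{GW}. The answer is positive in the following cases.
\begin{itemize}
\item[(A.1)] Rings with the second layer condition, \cite{J}, \cite[Chapter 14]{GW}.
\item[(A.2)] Algebras of finite Gelfand-Kirillov dimension, see \cite[Chapters 3 and 5]{KL}.
\item[(A.3)] Cliques containing a prime with artinian factor ring, by \cite{Le}.
\end{itemize}
A {\it bond} between two prime noetherian rings is a nonzero bimodule which is finitely generated and torsionfree on both sides. Each of (A.1)-(A.3) is proved by finding a dimension which is preserved by bonds and drops on passing to a proper factor. We show that in general there is no such dimension.

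\begin{theorem}\label{main}
For each $n\ge1$ there is a noetherian $K$-algebra whose prime ideals form a chain $P_0\subsetneq P_1\subsetneq\dots\subsetneq P_n$, with $P_i\link P_j$ for all $i$ and $j$.
\end{theorem}

The case $n=1$ comes from the last sentence of the next result.

\begin{theorem}\label{real}
Let $R$ be a nonzero noetherian $K$-algebra. There is a simple noetherian domain $U$ of Krull dimension one, with a maximal left ideal $M$, such that $A=\End_U(M)$ has the following properties.
\begin{itemize}
\item[(a)] $A$ is a noetherian domain, and $M$ is a bond between $U$ and $A$.
\item[(b)] $A$ has a least nonzero ideal $J$, and $A/J\cong\Mat_2(R)$.
\item[(c)] There is a finitely generated monolithic $A$-module whose quotient by its lith is isomorphic to $A/J$.
\end{itemize}
Moreover there is an algebra $R$ for which one can take $U=R$.
\end{theorem}

Musson asks whether the injective hull of a simple module is locally artinian whenever the corresponding primitive factor ring is artinian, \cite[Section 5(c)]{Mu}. This is true under the second layer condition, see \cite[Section 3]{BCM}. He also asks what can be said about {\it $(\diamond)$ extremal} rings, those which fail $(\diamond)$ although all their proper factors satisfy it, \cite[Section 5(d)]{Mu}.

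\begin{corollary}\label{cor}
{\rm(a)} There is a noetherian $K$-algebra with a two dimensional simple module whose injective hull is not locally artinian.

{\rm(b)} Every non-artinian noetherian $K$-algebra with property $(\diamond)$ is Morita equivalent to the largest proper factor of a $(\diamond)$ extremal noetherian domain.
\end{corollary}

The closest earlier examples that I know are the following two. In characteristic zero, the minimal primitive factor of $U(\mathfrak{sl}_2)$ with singular central character is simple. It is bonded to the minimal primitive factors with regular integral central character, and these have one proper nonzero ideal, see \cite{St} for these rings. This is the model for the pair $U,A$, but there $A/J$ is finite dimensional. Goodearl and Schofield \cite{GS} used large division rings to construct a noetherian ring of Krull dimension one without property $(\diamond)$.

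In Section 2 we give conditions on $U$ and $M$ which make $A$ noetherian. Section 3 produces rings which have the required torsion modules but need not be noetherian. It does so by adjoining one-sided inverses universally, a technique familiar from \cite{Be}. Section 4 transfers the torsion modules to an order in a division ring of Malcev-Neumann series. The use of finite rank perturbations there was suggested by \cite{Li} and \cite{DR}. In Section 5 we feed the output of the construction back in as its input, and prove the results above. The last section lists some questions that remain open.

\section{The construction.}

We write homomorphisms on the side opposite to the scalars, and unadorned tensor products are over $K$. Let $\sHom(M,Z)$ denote $\Hom(M,Z)$ modulo the maps that factor through a projective module, and put $\sEnd(M)=\sHom(M,M)$. If $M$ is a finitely presented left module over a ring $U$, with dual $M^*$ and transpose $\operatorname{Tr}M$, there are natural isomorphisms \cite{AB}
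\begin{equation}\label{tr}
\sHom_U(M,Z)\cong\operatorname{Coker}\big(M^*\otimes_UZ\to\Hom_U(M,Z)\big)\cong\Tor_1^U(\operatorname{Tr}M,Z).
\end{equation}
In particular $\sHom_U(M,-)$ is half exact.

Our first two assumptions are these.
\begin{itemize}
\item[(1)] $U$ is a simple noetherian domain with division ring of fractions $D\ne U$, and $U/Uu$ and $U/uU$ have finite length for all nonzero $u\in U$.
\item[(2)] $M$ is a maximal left ideal of $U$, and $M^*=\{d\in D\mid Md\subseteq U\}$ is strictly larger than $U$.
\end{itemize}
By (2), $\{d\in D\mid dM^*\subseteq U\}$ is a proper left ideal of $U$ containing $M$, so it equals $M$. It follows that
$$A=\{d\in D\mid Md\subseteq M\}=\{d\in D\mid dM^*\subseteq M^*\}$$
is the endomorphism ring of both $M$ and $M^*$. If $J=M^*M$, then $A/J=\sEnd(M)=\sEnd(M^*)$. The last assumption is
\begin{itemize}
\item[(3)] For every simple left $U$-module $L$ and simple right $U$-module $L'$, the $A$-modules $\sHom_U(M,L)$ and $\sHom_U(M^*,L')$ are noetherian.
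\end{itemize}

\begin{theorem}\label{endo}
Under assumptions {\rm(1)-(3)} the following hold.
\begin{itemize}
\item[(a)] $A$ is a noetherian domain, and $M$ and $M^*$ are finitely generated $A$-modules.
\item[(b)] $J$ is the least nonzero ideal of $A$.
\item[(c)] If $L$ is a simple left $U$-module, then $\Hom_U(M,L)$ is a finitely generated monolithic $A$-module. Its quotient by its lith is $\sHom_U(M,L)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $I$ be a nonzero left ideal of $A$. The left ideal $Z=MI$ of $U$ is finitely generated, so $Z=MI_0$ for some finitely generated left ideal $I_0\subseteq I$. Then $JI=M^*Z\subseteq I_0$. Since $I\subseteq\{d\in D\mid Md\subseteq Z\}=\Hom_U(M,Z)$, the module $I/JI$ embeds in $\sHom_U(M,Z)$. Choose $0\ne u\in Z$. By half exactness $\sHom_U(M,Z)$ embeds in $\sHom_U(M,Z/Uu)$, and the latter is noetherian by (1), (3) and induction on length. Thus $I/I_0$ is finitely generated, and so is $I$. Right ideals are treated in the same way, with $M$ and $M^*$ interchanged.

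Since $U$ is simple, $MM^*=U$. Write $1=\sum m_if_i$ with $m_i\in M$ and $f_i\in M^*$. Then $M=\sum m_iA$ and $M^*=\sum Af_i$.

(b) If $I$ is a nonzero ideal of $A$, then $MIM^*=U$, so $J=M^*(MIM^*)M\subseteq I$.

(c) Let $Y$ be the image of $M^*\otimes_UL$ in $\Hom_U(M,L)$. It is nonzero because $MM^*L=L$. A nonzero map $\phi:M\to L$ is surjective, so $J\phi=Y$. Hence $Y$ is the lith. The quotient by $Y$ is $\sHom_U(M,L)$, which is finitely generated by (3).
\end{proof}

We will turn bonds into links by the usual device.

\begin{lemma}\label{links}
Let $P_0,\dots,P_n$ be primes of a noetherian ring $A$, and let $W_{ij}$ be an $(A/P_i,A/P_j)$-bond for all $i,j$. Put $W=\bigoplus W_{ij}$, and let $T=A\oplus W$ be the ring in which $W^2=0$. Then $T$ is noetherian, and $P_i\oplus W\link P_j\oplus W$ for all $i,j$.
\end{lemma}

\begin{proof}
The ring $T$ is finitely generated over $A$ on both sides. Let $I$ be the sum of $P_i\cap P_j$ and all the summands of $W$ other than $W_{ij}$. Since $P_iW_{ij}=W_{ij}P_j=0$, this is an ideal of $T$ containing $(P_i\oplus W)(P_j\oplus W)$. The quotient of $(P_i\oplus W)\cap(P_j\oplus W)$ by $I$ is $W_{ij}$.
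\end{proof}

\section{Algebras with an element of square zero.}

Let $K[\ep]$ be the algebra of dual numbers. For a left or right $K[\ep]$-module $Z$, let $H(Z)$ be the kernel of $\ep$ modulo its image. We call $Z$ {\it acyclic} if $H(Z)=0$, or equivalently if $Z$ is free. By the homology sequence, an inclusion with acyclic cokernel induces an isomorphism on $H$, and an injective map between acyclic modules has acyclic cokernel.

For a nonzero algebra $R$, let $F(R)$ be the free product over $K$ of $R_\ep=R\otimes K[\ep]$ and a polynomial ring $K[h]$. Put
$$s=\ep h+h\ep,\quad\mbox{so that}\quad s\ep=\ep s=\ep h\ep.$$
For an algebra $B$ containing $F(R)$, put
$$\fm=B\ep+Bs=B\ep+B\ep h,\qquad L=B/\fm,\qquad L'=B/(\ep B+sB).$$
Since $R$ commutes with $\ep$, it acts on $H(Z)$ for every $B$-module $Z$. We call $B$ an {\it $R$-system} if the following conditions hold, along with their right-handed versions for $B$, $B/\ep B$ and $L'$.
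\begin{itemize}
\item[(S1)] The left module $B$ is acyclic, and $s$ acts injectively on it.
\item[(S2)] The only elements of $L$ killed by $\ep$ and $s$ are the scalar multiples of $\bar1$.
\item[(S3)] The left $R$-modules $H(B/B\ep)$ and $H(L)$ are free, with bases $\{\bar1\}$ and $\{\bar1,\bar h\}$ respectively.
\end{itemize}
The system is {\it complete} if $L$ and $L'$ are simple. Each of these conditions, including completeness, passes to the union of a chain of algebras $B$, even if $R$ increases along the chain.

In any system we have
\begin{equation}\label{mm}
\fm=B\ep\oplus B\ep h\cong(B/B\ep)^2.
\end{equation}
Indeed if $b\ep+b'\ep h=0$, then right multiplication by $\ep$ gives $b'\ep s=0$, so $b'\ep=0$; and $B\ep\cong B/B\ep$ by (S1). Also $B/Bs$ is acyclic for right multiplication by $\ep$, which gives an exact sequence of left modules
\begin{equation}\label{LL}
0\lra L\stackrel{\cdot\ep}{\lra}B/Bs\lra L\lra0.
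\end{equation}

To compare systems over different algebras, call a $K[s]$-bimodule $W$ {\it regular} if $s$ acts injectively on both sides of $W$, and $sw=w's$ implies $w=w''s$ and $w'=sw''$ for some $w''\in W$. Given the first condition, the second says that $s$ acts injectively on the left of $W/Ws$. Regularity is left-right symmetric, and is preserved by extensions and direct limits. If $s$ acts injectively on a left module $Y$ and on a right module $N$, then $Y\otimes N$ is regular.

\begin{lemma}\label{start}
$F(R)$ is an $R$-system. If $R\subseteq\tilde R$, then $F(\tilde R)/F(R)$ is regular.
\end{lemma}

\begin{proof}
Grade $F(R)$ by the degree in $h$. The part of degree $j$ is $R_\ep^{\otimes(j+1)}$, which is acyclic. Left multiplication by $s$ applies the injective map $r\mapsto\ep\otimes r+1\otimes\ep r$ to the first tensor factor. This gives (S1).

The degree $j$ part of $F(R)/F(R)\ep$ is $R_\ep^{\otimes j}\otimes R$. Write $R=K\oplus R_0$ as a vector space. The graded parts of $L$ are
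$$L_0=R,\qquad L_1=(R_\ep\otimes R)/(R\ep\otimes1)\cong R\bar h\oplus(R_\ep\otimes R_0),\qquad L_{j+1}=R_\ep\otimes L_j\quad(j\ge1).$$
This gives (S3). An element killed by $\ep$ and $s$ is killed by $\ep h$, which acts by $z\mapsto\ep\otimes z$. This map is injective on $L_j$ for $j\ge1$ and has kernel $K$ on $L_0$, so (S2) holds. The right-handed statements follow by symmetry.

For the last assertion choose a basis of $\tilde R$ which contains $1$ and a basis of $R$. The words $r_0\ep^{i_0}hr_1\ep^{i_1}h\cdots hr_j\ep^{i_j}$, with each $r_l$ in this basis and $i_l\in\{0,1\}$, are a basis of $F(\tilde R)$. Let $Z$ be the span of the words with $r_0\ne1$, $r_j\ne1$ and some $r_l\notin R$, and put $F=F(K)$. Comparing bases gives
$$W:=F(\tilde R)/F(R)\cong F\otimes_{K[\ep]}Z\otimes_{K[\ep]}F.$$
Left multiplication by $s$ is an injective endomorphism of the right $K[\ep]$-module $F$. Its cokernel is acyclic, hence free, so it splits. Therefore $s$ acts injectively on $F\otimes_{K[\ep]}Y$ for every left module $Y$, and in particular on the left of $W$ and of $W/Ws$. By symmetry it acts injectively on the right of $W$.
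\end{proof}

Let $B$ be an $R$-system and $a\in B\setminus\fm$. Let $B^+$ be the algebra obtained from $B$ by adjoining noncommuting generators $y_1,y_2,y_3$, subject only to
$$y_1a+y_2s+y_3\ep=1.$$
We call $B^+$ the {\it left elementary extension} determined by $a$. Its effect is to make $\bar a$ a generator of $B^+\otimes_BL$. Right elementary extensions are defined symmetrically.

\begin{lemma}\label{elem}
An elementary extension of an $R$-system $B$ contains $B$ and is an $R$-system.
\end{lemma}

\begin{proof}
We treat a left extension. Let $\alpha$ be the column with entries $a,s,\ep$, and let $N$ be the right module $B^3/\alpha B$. The map $\alpha:Z\to Z^3$ is injective for $Z=B$ and $Z=B/B\ep\cong B\ep$ by (S1), for $Z=L$ by (S2), and so for $Z=B/Bs$ by (\ref{LL}). Thus $\Tor_1^B(N,Z)=0$ for these $Z$. The case $Z=B/Bs$ shows that $s$ acts injectively on $N$. Also $N$ is acyclic, being the cokernel of an injective map of acyclic modules.

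Let $B^+_j$ be the span of the products involving at most $j$ of the letters $y_i$. For a column $c\in B^3$ write $yc=\sum y_ic_i$. We claim that $B^+_0=B$, and that for $j\geq1$ there is an isomorphism
\begin{equation}\label{layer}
B\otimes N^{\otimes j}\cong B^+_j/B^+_{j-1},\qquad b\otimes\bar c_1\otimes\dots\otimes\bar c_j\mapsto b(yc_1)\cdots(yc_j).
\end{equation}
Here $B$ acts on the first and last tensor factors. The map is a well defined surjection of bimodules since $y\alpha=1$. To prove the claim write $B^3=\alpha B\oplus C$ as a vector space, and let $y_i$ act on the left $B$-module $\bigoplus_{j\ge0}B\otimes C^{\otimes j}$ as follows. If the column with $b$ in position $i$ and zeros elsewhere equals $\alpha b'+c$ with $c\in C$, set
$$y_i(b\otimes w)=b'\otimes w+1\otimes c\otimes w.$$
Then $y\alpha$ acts as the identity, so this is a $B^+$-module. For $c_i\in C$ the element $b(yc_1)\cdots(yc_j)$ sends $1$ to $b\otimes c_1\otimes\dots\otimes c_j$, and the claim follows.

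The bimodules (\ref{layer}) are free on the left, and are direct sums of copies of $N$ on the right. Hence for $Z=B$, $B/B\ep$ or $L$, the map $Z\to B^+\otimes_BZ$ is injective and its cokernel is filtered by free modules. For any right module $Z'$, the map $Z'\to Z'\otimes_BB^+$ is injective and its cokernel is filtered by direct sums of copies of $N$. All these cokernels are acyclic, and $s$ acts injectively on them. Thus (S1)-(S3) hold for $B^+$ on both sides.
\end{proof}

\begin{lemma}\label{rel}
Let $B\subseteq\tilde B$ be systems over $R\subseteq\tilde R$, with $\tilde B/B$ regular. If $a\in B$ determines an elementary extension $B^+$ of $B$, then it determines one $\tilde B^+$ of $\tilde B$ on the same side. The map $B^+\to\tilde B^+$ is injective, with regular cokernel.
\end{lemma}

\begin{proof}
Again we treat a left extension. Put $W=\tilde B/B$. Since $s$ acts injectively on the right of $W$, the map $B/Bs\to\tilde B/\tilde Bs$ is injective. By (\ref{LL}) so is $L\to\tilde L$, and thus $a\notin\tilde\fm$.

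As $s$ is an entry of $\alpha$, the column $\alpha$ acts injectively on $W$ and on $W/Ws$. By the snake lemma, $N$ embeds in $\tilde N$ with cokernel $W^3/\alpha W$, and $s$ acts injectively on the right of this cokernel. Fix $j\geq1$, and put $Y=B\otimes N^{\otimes(j-1)}\subseteq\tilde Y=\tilde B\otimes\tilde N^{\otimes(j-1)}$. The left modules $Y$ and $\tilde Y/Y$ are filtered by direct sums of copies of $B$ and $W$, so $s$ acts injectively on them. The map $Y\otimes N\to\tilde Y\otimes\tilde N$ between the factors (\ref{layer}) is injective. Its cokernel has a filtration with factors $Y\otimes(\tilde N/N)$ and $(\tilde Y/Y)\otimes\tilde N$, so it is regular. The result follows by induction on $j$ and passage to the union.
\end{proof}

Fix an infinite cardinal $\kappa\ge|K|$. If $|R|\le\kappa$, call an $R$-system {\it constructible} if it is obtained from $F(R)$ by a well-ordered sequence of at most $\kappa$ elementary extensions, taking unions at limit ordinals. Such a system has cardinality at most $\kappa$.

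\begin{proposition}\label{complete}
Let $R\subseteq\tilde R$ have cardinality at most $\kappa$. Every constructible $R$-system $B$ embeds in a complete constructible $\tilde R$-system, by a map extending $F(R)\subseteq F(\tilde R)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{start}-\ref{rel} and transfinite induction, the sequence of extensions which produces $B$ from $F(R)$ can be applied to $F(\tilde R)$. The result is a constructible $\tilde R$-system containing $B$. Well-order its elements. For each element $a$ in turn, make the left and then the right elementary extension determined by $a$, omitting any that is not defined at that point. Do the same with the resulting system, and continue for $\omega$ rounds. In the union, every nonzero element of $L$ or $L'$ is a generator.
\end{proof}

\section{Orders in a division ring.}

Let $\Lambda$ be a nonzero algebra, $S$ a left and right Ore set of non-zero-divisors in $\Lambda$, and $Q$ the ring of fractions. We construct a domain whose torsion modules correspond to the $S$-torsion $\Lambda$-modules.

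Let $G$ be the free group on a disjoint union $X=X_1\cup X_2\cup\cdots$ of sets of cardinality $\kappa$. Choose a homomorphism $\deg:G\to\mathbb Z$ such that each $X_m$ contains $\kappa$ elements of each negative degree. Order $G$ first by degree, and then by any total order invariant under left and right multiplication. The series over $K$ with well-ordered support in $G$ form a division ring $K((G))$. Let $D$ be the division subalgebra generated by $X$, and $D_m$ the one generated by $X_1\cup\dots\cup X_m$, with $D_0=K$. Then $D=\bigcup D_m$ has cardinality $\kappa$. Write $\lambda(d)$ for the coefficient of $1$ in $d$.

The group $G$ acts by translation on the ring $Q^G$ of all functions $G\to Q$. Let $\Sigma=Q^G((G))$ be the corresponding ring of skew series with well-ordered support, and let $\Sigma_g$ consist of the series supported on elements $\ge g$. A family of series is {\it summable} if the union of the supports is well-ordered, and each group element lies in only finitely many of them. We use the following forms of Neumann's lemma \cite{N}. The family of pairwise products of two summable families is summable. If a summable family is supported on elements $>1$, then the family of all finite products of its members is summable.

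The ring $\Sigma$ contains $K((G))$, and it contains $Q$ as the constant functions. Let $\delta\in Q^G$ be the characteristic function of $\{1\}$. Then $Q$ commutes with $D$ and $\delta$, and
\begin{equation}\label{delta}
\delta d\delta=\lambda(d)\delta\quad(d\in D),\qquad\delta\Sigma\delta=\delta Q.
\end{equation}
For a subalgebra $C$ of $Q$, let $E(C)$ be the span of the elements $v\delta cw$ with $v,w\in D$ and $c\in C$.

Every finite dimensional subspace of $D$ has an {\it echelon basis} $v_1,\dots,v_r$. By this we mean that if $g_i$ is the least element of the support of $v_i$, then the coefficient of $g_i$ in $v_j$ is $1$ for $i=j$ and $0$ otherwise. For such a basis
$$\delta g_i^{-1}\Big(\sum_{j,l}v_j\delta q_{jl}v_l\Big)g_k^{-1}\delta=\delta q_{ik},$$
so $E(C)\cong D\otimes C\otimes D$. Since $D$ is infinite dimensional, each $f\in E(Q)$ satisfies $fv\delta=0$ for some nonzero $v\in D$. Hence $D\cap E(Q)=0$, and we have subalgebras
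$$O=D\oplus E(\Lambda)\ \subseteq\ \Gamma=D\oplus E(Q)\ \subseteq\ \Sigma.$$

A {\it task} is a triple $(e,t,f)$, where $e\in E(K)\cap\Sigma_1$ is an idempotent, $t\in S$ and $f\in E(Q)$. For a task we put $\sigma=1-e+et\in O$. This is a unit of the ring $\Sigma_1$, with inverse $1-e+et^{-1}$.

\begin{lemma}\label{subst}
For each $x\in X$, let $\theta(x)$ be $x$, or $x\sigma+f$, or $\sigma x+f$, where $(e,t,f)$ is a task depending on $x$, and $f$ is supported on elements $>x$. Then $\theta$ extends uniquely to an algebra homomorphism $D\to\Gamma$, and $\theta(d)\in d+E(Q)$ for all $d\in D$.
\end{lemma}

\begin{proof}
The element $x^{-1}\theta(x)$ is a unit of $\Sigma_1$ plus a series supported on elements $>1$, so it is a unit of $\Sigma_1$. Therefore $\theta$ extends to a homomorphism from $G$ to the units of $\Sigma$, with $\theta(g)\in\Sigma_g$ for all $g$.

Call $Y\subseteq G$ {\it small} if $(\theta(g))_{g\in Y}$ is summable. Finite sets are small, as are subsets, finite unions and products of small sets. If $Y$ is small and its elements are $>1$, then the monoid generated by $Y$ is small. It follows that the series in $K((G))$ with small support form a subalgebra, on which $\sum c_gg\mapsto\sum c_g\theta(g)$ is a homomorphism to $\Sigma$. A nonzero element of this subalgebra has the form $cg(1-u)$, where $c\in K$, $g\in G$, and the support of $u$ is small and consists of elements $>1$. Its inverse $c^{-1}(\sum u^j)g^{-1}$ again has small support. Hence the subalgebra contains $D$, and we obtain $\theta:D\to\Sigma$.

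The elements $d\in D$ with $\theta(d)\in d+E(Q)$ form a subalgebra containing $X$, so it remains to show that this subalgebra is closed under inverses. Suppose $d\ne0$ and $\theta(d)=d(1+f)$ with $f\in E(Q)$. Then $1+f$ is a unit of $\Sigma$, and by (\ref{delta})
$$(1+f)^{-1}=1-f+f(1+f)^{-1}f\in1+E(Q).$$
Thus $\theta(d^{-1})\in d^{-1}+E(Q)$. Uniqueness holds because $X$ generates $D$ as a division algebra.
\end{proof}

For the same reason, the restriction of $\theta$ to $D_m$ depends only on its values on $X_1\cup\dots\cup X_m$. We say that $\theta$ {\it performs} a task if $\theta(x)=x\sigma+f$ and $\theta(x')=\sigma x'+f$ for some $x,x'\in X$. By the choice of the degree function, any set of at most $\kappa$ tasks can be performed using generators from a single $X_m$.

For the rest of this section suppose that $\theta$ performs every task, and put
$$U=\theta^{-1}(O)\subseteq D.$$
We regard $O$-modules as $U$-modules by means of $\theta$. For a left $\Lambda$-module $Z$, the space $D\otimes Z\cong O\delta\otimes_\Lambda Z$ is a left $O$-module, with
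$$d(v\otimes z)=dv\otimes z,\qquad(v'\delta bw)(v\otimes z)=\lambda(wv)\,v'\otimes bz.$$

\begin{proposition}\label{dense}
The following statements and their right-handed versions hold.
\begin{itemize}
\item[(a)] If $Z$ is an $S$-torsion left $\Lambda$-module, then $D\otimes Z$ is a torsion $U$-module. Its $U$-submodules are the $D\otimes Z_0$ with $Z_0$ a $\Lambda$-submodule of $Z$.
\item[(b)] There are isomorphisms of $U$-bimodules $D/U\cong\Gamma/O$ and $O/\theta(U)\cong\Gamma/\theta(D)$.
\item[(c)] $U$ is a left order in $D$. If $0\ne u\in U$, then $U/Uu\cong D\otimes Z$ for a finitely generated $S$-torsion module $Z$.
\item[(d)] $U$ is a simple ring.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $z=\sum v_i\otimes z_i$, where the $v_i$ are an echelon basis of their span. Then $e=\sum v_i\delta g_i^{-1}$ is an idempotent in $E(K)\cap\Sigma_1$, and $ez=z$. Choose $t\in S$ killing every $z_i$, so that $\sigma z=0$. Given $o\in O$, the task $(e,t,oe)$ provides $x\in X$ with $\theta(x)=x\sigma+oe\in O$. Thus $x\in U$ and $\theta(x)z=oz$. Taking $o=0$ shows that $z$ is torsion, and letting $o$ vary shows that $Uz=Oz$. Finally $(v\delta bg_i^{-1})z=v\otimes bz_i$, so $Oz=D\otimes\sum\Lambda z_i$. For right modules use the idempotent $\sum g_i^{-1}\delta v_i$ and the generator $x'$.

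(b) If $f\in E(Q)$, the task $(0,1,f)$ shows that $f\in\theta(D)+O$. Thus $\Gamma=\theta(D)+O$, while $\theta(D)\cap O=\theta(U)$.

(c) By (b) we have
\begin{equation}\label{DU}
D/U\cong E(Q)/E(\Lambda)\cong D\otimes\big((Q/\Lambda)\otimes D\big),
\end{equation}
and $(Q/\Lambda)\otimes D$ is $S$-torsion. By (a), $D/U$ is torsion, so $U$ is a left order in $D$. Also the submodule $Uu^{-1}/U\cong U/Uu$ has the form $D\otimes Z$. Since it is cyclic, $Z$ is finitely generated.

(d) Suppose that $I$ is a proper ideal of $U$ and $0\ne u\in I$. By (a) and (c), $U/I\cong D\otimes Z$ with $Z\ne0$. Write $\theta(u)=u+\sum v_i\delta b_iw_i$, and choose a nonzero $v\in D$ with $\lambda(w_iv)=0$ for all $i$. Then $\theta(u)(v\otimes z)=uv\otimes z\ne0$ for $z\ne0$, a contradiction.
\end{proof}

\section{Proofs of the main results.}

For $1\le k\le n$ let $B_k$ be a complete $R_k$-system, with simple modules $L_k=B_k/\fm_k$ and $L_k'$. It is important that for now we do {\it not} assume the $R_k$ to be noetherian. Put
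\begin{equation}\label{Lam}
\Lambda=\Mat_2(B_1)\times\dots\times\Mat_2(B_n).
\end{equation}
Regard $\ep$ and $s$ as elements of $\Lambda$, acting as scalar matrices in each factor. Let $S$ be the multiplicative set generated by $s$ and the units of $\Lambda$. The columns $L_k^2$ form a simple left $\Lambda$-module.

\begin{lemma}\label{ore}
$S$ is a left and right Ore set of non-zero-divisors. Each $L_k^2$ is $S$-torsion. Every finitely generated $S$-torsion left module has finite length, with composition factors among the $L_k^2$. The corresponding statements hold on the right.
\end{lemma}

\begin{proof}
The elements of $S$ are non-zero-divisors by (S1). Since $L_k$ is simple, any nonzero element of $L_k^2$ can be carried by elementary matrices to the column with entries $\bar1,0$, which is killed by $s$. Thus $L_k^2$ is $S$-torsion. By (\ref{LL}), for $t\in S$ the module $\Lambda/\Lambda t$ has finite length with composition factors among the $L_k^2$. Hence it is $S$-torsion, and this is the left Ore condition. The rest is clear.
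\end{proof}

Let $\theta$ perform every task, and form $O$ and $U$ as in Section 4. By Proposition \ref{dense} and Lemma \ref{ore}, $U$ satisfies assumption (1), and its simple left modules are the $V_k=D\otimes L_k^2$.

Let $p_k\in O$ be the product of $\delta$ and the matrix unit $e_{11}$ of the $k$th factor of $\Lambda$. This is an idempotent, and we identify $p_kOp_k$ with $B_k$. Both $Op_k\cong D\otimes B_k^2$ and $p_kO$ are free $B_k$-modules. Put
\begin{equation}\label{Mhat}
\widehat M_k=O(1-p_k)+Op_k\ep+Op_ks=O(1-p_k)\oplus Op_k\fm_k,\qquad M_k=\theta^{-1}(\widehat M_k).
\end{equation}
Then $O/\widehat M_k\cong V_k$ is simple over $U$. So $M_k$ is a maximal left ideal of $U$, and $U/M_k\cong O/\widehat M_k$. By (\ref{LL}), $L_k^2$ embeds in $\Lambda s^{-1}/\Lambda$, so $V_k$ embeds in $D/U$ by (\ref{DU}). This says that $M_k^*\ne U$, so $M_k$ satisfies assumption (2). Let $A_k\subseteq D$ and $J_k$ be the ring and ideal attached to $M_k$ in Section 2.

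\begin{proposition}\label{stable}
\begin{itemize}
\item[(a)] $A_k=\{d\in D\mid\widehat M_k\theta(d)\subseteq\widehat M_k\}$.
\item[(b)] $A_k/J_k\cong\Mat_2(R_k)$.
\item[(c)] $\sHom_U(M_k,V_j)$ is isomorphic to $A_k/J_k$ if $j=k$, and is zero otherwise. The same holds for $M_k^*$ and the simple right $U$-modules.
\end{itemize}
In particular, if $R_k$ is noetherian then $M_k$ satisfies assumption {\rm(3)}.
\end{proposition}

\begin{proof}
We drop the subscript $k$. By Proposition \ref{dense}(b), $O/\theta(U)$ is a vector space over $D$ on both sides. Hence $O$ is flat over $U$ on both sides, and $U/M\to O\otimes_U(U/M)$ is bijective. Therefore $\widehat M=O\theta(M)\cong O\otimes_UM$. Together with $M=\theta^{-1}(\widehat M)$, this proves (a).

By flatness, $M^*\otimes_UO\cong\Hom_O(\widehat M,O)$. So (\ref{tr}) gives
\begin{equation}\label{change}
\sHom_U(M,Z)\cong\sHom_O(\widehat M,Z)
\end{equation}
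for every left $O$-module $Z$. The cokernel of $M\to\widehat M$ is $(O/\theta(U))\otimes_UM$. This is a left vector space over $D$, so it is flat over $U$. By the Tor description in (\ref{tr}), $\sHom_U(M,M)\cong\sHom_U(M,\widehat M)$. Thus the natural ring homomorphism $A/J=\sEnd_U(M)\to\sEnd_O(\widehat M)$ is an isomorphism.

Put $Y=Op/Op\ep$. By (\ref{mm}) and (\ref{Mhat}), $\widehat M\cong O(1-p)\oplus Y^2$. Now $\Hom_O(Y,Z)$ is the kernel of $\ep$ on $pZ$. Since $pO$ is acyclic, the maps factoring through a projective module correspond to $\ep pZ$. Hence
$$\sHom_O(Y,Z)\cong H(pZ).$$
We have $pY=B/B\ep$, so by (S3) right multiplication identifies $R$ with $\sEnd_O(Y)$. This proves (b). Also $pV_j$ is $L_k$ if $j=k$ and is zero otherwise. Since $H(L_k)\cong R^2$, the module $\sHom_O(Y^2,V_k)$ is free of rank one over $\Mat_2(R)$. With (\ref{change}) this proves the first statement of (c). For the second, note that
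$$M^*\otimes_UO\cong\Hom_O(\widehat M,O)\cong(1-p)O\oplus(\ep pO)^2,\qquad\ep pO\cong pO/\ep pO.$$
So the same argument applies to the right module $M^*$.
\end{proof}

We now let the construction choose its own input.

\begin{theorem}\label{fix}
The systems $B_k$ and the map $\theta$ can be chosen so that, as subalgebras of $D$,
$$R_1=U,\quad R_2=A_1,\quad\dots,\quad R_n=A_{n-1}.$$
For such a choice all the $A_k$ are noetherian.
\end{theorem}

\begin{proof}
We define by induction on $m\geq0$ subalgebras $R_{k,m}\subseteq D_m$, complete constructible $R_{k,m}$-systems $B_{k,m}$, and the values of $\theta$ on $X_1\cup\dots\cup X_m$. Start with $R_{k,0}=K$ and use Proposition \ref{complete} to choose $B_{k,0}$.

Given the data at stage $m$, form $\Lambda_m$ as in (\ref{Lam}), with its Ore set $S_m$ and ring of fractions $Q_m$. Put $O_m=D\oplus E(\Lambda_m)$. Define $\widehat M_{k,m}$ by (\ref{Mhat}) with $O_m$ in place of $O$, and set $\widehat M_{0,m}=O_m$. There are at most $\kappa$ tasks $(e,t,f)$ with $t\in S_m$ and with $e,f$ in the span of $D_m\delta Q_mD_m$. Choose the values of $\theta$ on $X_{m+1}$ so as to perform them, and let $\theta$ fix the unused elements of $X_{m+1}$. By Lemma \ref{subst}, the values chosen so far determine a homomorphism $\theta:D_{m+1}\to D\oplus E(Q_m)$ extending the previous one. For $0\le k<n$ put
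$$R_{k+1,m+1}=\{d\in D_{m+1}\mid\widehat M_{k,m}\theta(d)\subseteq\widehat M_{k,m}\}.$$
This is a subalgebra of $D_{m+1}$. The condition on $d$ need only be checked on finitely many generators of the left ideal $\widehat M_{k,m}$, and these generators do not depend on $m$. So $R_{k+1,m}\subseteq R_{k+1,m+1}$. By Proposition \ref{complete} we can embed each $B_{k,m}$ in a complete constructible $R_{k,m+1}$-system $B_{k,m+1}$. Then $\Lambda_m\subseteq\Lambda_{m+1}$ and $S_m\subseteq S_{m+1}$, so $Q_m\subseteq Q_{m+1}$, and the induction continues.

Let $R_k=\bigcup_mR_{k,m}$ and $B_k=\bigcup_mB_{k,m}$. Then $B_k$ is a complete $R_k$-system, and $\Lambda$, $S$, $Q$, $O$ and $\widehat M_k$ are the unions of the corresponding objects at finite stages. Every task arises at a finite stage, so $\theta$ performs every task. Put $\widehat M_0=O$. Using the finitely many generators again, we obtain
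$$R_{k+1}=\{d\in D\mid\widehat M_k\theta(d)\subseteq\widehat M_k\}.$$
The right side is $U$ if $k=0$, and is $A_k$ if $k>0$ by Proposition \ref{stable}(a).

We showed that $U$ is noetherian without any hypothesis on the $R_k$. So $R_1$ is noetherian. By Proposition \ref{stable} and Theorem \ref{endo}, $A_1=R_2$ is noetherian, and so on.
\end{proof}

\noindent{\it Proof of Theorem \ref{real}.} Take $n=1$ and $\kappa\ge|R|$. Choose a complete constructible $R$-system by Proposition \ref{complete}. There are at most $\kappa$ tasks, so some $\theta$ performs them all. Now (a)-(c) follow from Theorem \ref{endo} and Proposition \ref{stable}. The last assertion is the case $n=1$ of Theorem \ref{fix}. \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{main}.} Make the choices of Theorem \ref{fix}, and put $A_0=M_0=M_0^*=U$. For $k\ge1$ the least nonzero ideal of $A_k$ has factor ring $\Mat_2(A_{k-1})$, and $A_0$ is simple. Hence the proper ideals of $A_n$ form a chain $0=I_0\subsetneq\dots\subsetneq I_n$, with
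$$A_n/I_i\cong\Mat_{2^i}(A_{n-i}).$$
In particular each $I_i$ is prime. By Theorem \ref{endo}(a), $M_k^*$ and $M_l$ are finitely generated on both sides. So $M_k^*M_l\subseteq D$ is a bond between $A_k$ and $A_l$. The $2^i\times2^j$ matrices with entries in $M_{n-i}^*M_{n-j}$ therefore form a bond $W_{ij}$ between $A_n/I_i$ and $A_n/I_j$. Apply Lemma \ref{links}. Since $W$ is nilpotent, the primes of $T=A_n\oplus W$ are exactly the ideals $P_i=I_i\oplus W$. \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.} For (b), apply Theorem \ref{real} to the given algebra $R$. The module in part (c) of that theorem is not artinian. Every proper factor of $A$ is a factor of $\Mat_2(R)$, so it has property $(\diamond)$.

For (a), apply Theorem \ref{real} with $R=K\times K[t]$. Then $A$ has $\Mat_2(K)$ as a factor. Let $V$ be the corresponding simple module, and $Y$ its injective hull over $A$. The bimodule $W=M^*\otimes_UM$ is finitely generated on both sides, so the ring $T=A\oplus W$ with $W^2=0$ is noetherian. The $T$-module $\Hom_A(T,Y)$ is injective. Its submodule of elements killed by $W$ is $Y$, and this is essential since $W$ is nilpotent. Hence $\Hom_A(T,Y)$ is the injective hull of $V$ over $T$. Its quotient by $Y$ is
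$$\Hom_A(W,Y)\cong\Hom_U(M,Z),\quad\mbox{where } Z=\Hom_A(M^*,Y).$$
Since $A\subseteq M^*$ and $Y$ is injective, $Z\neq0$. So $Z$ contains a copy of $U$ or of the unique simple $U$-module $V_1$. Then $\Hom_U(M,Z)$ contains $M^*$ or $\Hom_U(M,V_1)$. Both are finitely generated $A$-modules, and neither is artinian. \hfill$\Box$

\section{Remarks and Problems.}

\begin{itemize}
\item[(a)] Links are preserved by passing to matrix rings, and they lift from a factor ring to the whole ring. Applying Theorem \ref{real} to the algebra of Theorem \ref{main}, we obtain a noetherian {\it domain} with a chain of $n+1$ mutually linked primes. In the same way, the algebra in Corollary \ref{cor}(a) can be replaced by a domain, if the simple module is allowed to have dimension four.

\item[(b)] In Theorem \ref{real} the ring $U$ has property $(\diamond)$, since its finitely generated torsion modules have finite length. If $R$ is not artinian, the bonded ring $A$ does not. So $(\diamond)$ does not pass across bonds, even between orders in the same division ring.

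\item[(c)] By (A.2), the algebras in Theorem \ref{main} have infinite Gelfand-Kirillov dimension, and our proof gives no bound on their number of generators. Does incomparability hold for finitely generated noetherian algebras over $\mathbb C$? We have also not settled Musson's question whether a $(\diamond)$ extremal algebra of finite Gelfand-Kirillov dimension is prime.

\item[(d)] The chains in Theorem \ref{main} are finite. Can a clique contain an infinite chain of primes? Can comparable primes be linked in a noetherian ring of finite global dimension?
\end{itemize}

\end{document}
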